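\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathbb K}
\renewcommand{\P}{\mathbf P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sch}{\mathbb S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\coker}{coker}

\title{The Betti numbers of canonical ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The canonical syzygy conjecture for ribbons, proved by Deopurkar, tells us which graded Betti numbers of a canonically embedded rational ribbon are zero. We study the values of the others. For a ribbon of genus $g$ and Clifford index $c$, we find the whole Betti table when $g\geq 3c-1$, and the first non-linear Betti number whenever $c$ is not maximal. The proofs reduce both questions to the geometry of the Wronski map on a Grassmannian of pencils.
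\end{abstract}

\maketitle

\section{Introduction}

The minimal free resolution of a projective curve raises two questions: which graded Betti numbers vanish, and how large are the remaining ones? For a canonical curve $C$ of genus $g$, duality reduces both questions to the numbers
\[ \beta_p=\dim K_{p,2}(C,\omega_C)=\dim K_{g-2-p,1}(C,\omega_C), \qquad 0\leq p\leq g-3. \]
Green's conjecture \cite{G} addresses the first question in terms of the Clifford index. For smooth curves, the answer to the second is not a function of the genus and the Clifford index alone.

For ribbons it is. A \emph{ribbon} in this paper is a double structure on $\P^1$ in the sense of Bayer and Eisenbud \cite{BE}, over an algebraically closed field $\k$ of characteristic zero. Its Clifford index $c$ satisfies $2c\leq g-1$, and it has a canonical embedding if $c\geq1$, which we always assume. Bayer and Eisenbud showed that the Betti table of this embedding depends only on $(g,c)$. They also conjectured the following statement.

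\begin{theorem}[Deopurkar \cite{D}]\label{thm:D}
For a ribbon of genus $g$ and Clifford index $c$, and for $0\leq p\leq g-3$, we have $\beta_p=0$ if and only if $p<c$.
\end{theorem}

Deopurkar's proof rests on Voisin's theorem for general curves \cite{V1,V2}. Raicu and Sam \cite{RS} found an independent proof, valid also in characteristic at least $c$, by adapting the Koszul modules of \cite{AFPRW}. Park \cite{P} gave a geometric proof for maximal $c$, and Deopurkar and Mukherjee \cite{DM} treated general ribbons of large genus on general curves of positive genus.

These vanishing theorems determine part of the table, because the Hilbert function gives
\begin{equation}\label{eq:hilbert}
\beta_p-\beta_{g-3-p}=(g-2-p)\binom{g-1}{p}-(p+1)\binom{g-1}{p+2}.
\end{equation}
Raicu and Sam refine this part by a second grading. What is left are the entries with $c\leq p\leq g-3-c$, which exist as soon as $g\geq 2c+3$. Non-minimal resolutions are constructed in \cite{BE,ES}, and individual tables can be found by machine, but to our knowledge no general formula for these entries has been given. We find all of them when $g\geq3c-1$, and the two extreme ones in every case.

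To state the first result, let $u,v,d,e$ be non-negative integers, and put $a=u+d+1$ and $b=v+e+1$. Write $x_+=\max(x,0)$, and let $\binom ij=0$ unless $0\leq j\leq i$. Set
\[ \chi(u,v,d,e)=(d+e+1)\binom au\binom bv-(u+v+1)\binom ad\binom be. \]
Define $\Phi=\Phi(u,v,d,e)$ as follows. If $v\geq 2d$, then
\[ \Phi=\binom{a-1}{d+1}\left[(v-2d)\binom b{v+1}+\frac{d(u-d)_+}{u+1}\binom{b+1}{v+1}\right]. \]
If $v<2d$ and $u\leq d$, then $\Phi=0$. If $v<2d$ and $u>d$, then
\[ \Phi=\frac u{d+1}\sum_{k=d+2}^{v+1}(-1)^{k-d}\binom{k-2}d\binom{a-k}d\binom{2d+e+2}k\binom{b+1-k}{e+1}. \]

\begin{theorem}\label{thm:table}
Let $C$ be a ribbon of Clifford index $c$ and genus $g\geq 3c-1$. Put $a=c$ and $b=g-1-c$. For $0\leq p\leq g-3$, we have
\begin{align*}
\beta_p={}&(g-2-p)\left[\binom b{p-a}+\binom a{p-b}\right]\\
&+\sum_{e\geq 2u}\Phi(u,v,d,e)+\sum_{e<2u}\bigl(\Phi(d,e,u,v)+\chi(u,v,d,e)\bigr),
\end{align*}
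where the sums are over non-negative integers with $u+v=p$, $u+d=a-1$ and $v+e=b-1$.
\end{theorem}

Every term is zero for $p<c$, so in this range the formula contains the vanishing in Theorem~\ref{thm:D}. As an example, $(g,c)=(11,3)$ gives
\[ (\beta_3,\dots,\beta_8)=(48,210,336,315,160,36). \]

The second result applies to every ribbon whose table is not already determined by Theorem~\ref{thm:D}. For a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$, let $|\lambda|$ be its size, $\ell(\lambda)$ its number of parts, and $\mu_k(\lambda)$ the number of parts equal to $k$.

\begin{theorem}\label{thm:first}
Let $C$ be a ribbon of Clifford index $c$ and genus $g=2c+3+\delta$ with $\delta\geq0$. Put
\[ t_k(\lambda)=c-(k-1)\delta-2\sum_i\min(k,\lambda_i). \]
Then
\[ \beta_c=\sum_\lambda\binom{g-c-2+\ell(\lambda)}{\ell(\lambda)+1}\prod_{k\,:\,\mu_k(\lambda)>0}\binom{t_k(\lambda)+\mu_k(\lambda)}{\mu_k(\lambda)}, \]
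where $\lambda$ runs over the partitions, the empty one included, with $2|\lambda|+(\lambda_1-1)\delta\leq c$.
\end{theorem}

For $(g,c)=(14,5)$, the partitions $\emptyset,(1),(1,1),(2)$ give $\beta_5=7+112+252+28=399$. Theorem~\ref{thm:table} gives the same number as $7+112+280$.

\begin{corollary}
The Betti table of a ribbon is given by explicit formulas if $g\leq 2c+4$ or $g\geq3c-1$. This covers all ribbons with $c\leq6$ and all ribbons with $g\leq18$.
\end{corollary}
\begin{proof}
If $g\leq2c+4$, then $\min(p,g-3-p)\leq c$, so Theorems~\ref{thm:D} and~\ref{thm:first} together with \eqref{eq:hilbert} give every $\beta_p$. The other case is Theorem~\ref{thm:table}. Finally, $2c+5\leq g\leq3c-2$ forces $c\geq7$ and $g\geq19$.
\end{proof}

\begin{corollary}
If $g\geq\max(3c,2c+3)$, then
\[ \beta_c=\sum_{m=0}^{\lfloor c/2\rfloor}\binom{c-m}m\binom{g-c-2+m}{m+1}, \]
a polynomial in $g$ of degree $\lfloor c/2\rfloor+1$.
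\end{corollary}
\begin{proof}
Here $\delta\geq c-3$, so only the partitions $(1^m)$ occur in Theorem~\ref{thm:first}.
\end{proof}

By a theorem of Farkas and Kemeny \cite{FK}, a general smooth curve of gonality $c+2$ and genus $g\geq2c+3$ has $\beta_c=g-c-2$. This is the contribution of the empty partition alone. For $c\geq2$, a ribbon therefore has strictly more syzygies than such a curve, although the two tables have the same zeros.

We do not obtain the complete table of every ribbon. The entries with $c<p<g-3-c$ remain undetermined when $2c+5\leq g\leq3c-2$. For them, Proposition~\ref{prop:bounds} gives only upper and lower bounds.

Several ideas in the proofs come from earlier work. The bigrading and the use of Hermite reciprocity are from \cite{RS}; see \cite{RS2,P} for the geometric form of the latter. The use of Bott's theorem on a Grassmannian of pencils follows \cite{V1,AFPRW}. The filtration in Section~\ref{sec:first} is a variant of one due to Feigin and Stoyanovsky \cite{FS}.

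In Section~\ref{sec:ribbons} we express the Betti numbers as cohomology on a product of two projective spaces. Section~\ref{sec:large} proves Theorem~\ref{thm:table}, and Section~\ref{sec:first} proves Theorem~\ref{thm:first}. Projective spaces and projective bundles parametrize lines. We write $D^kV\subset V^{\otimes k}$ for the symmetric tensors, with $D^kV=0$ for $k<0$.

\section{Ribbons and carpets}\label{sec:ribbons}

Put $a=c$ and $b=g-1-c$, so that $1\leq a\leq b$. Let $S_n=H^0(\P^1,\O(n))$, which we also view as the polynomials of degree at most $n$ in one variable. Give $\Sym(S_a\oplus S_b)$ the bigrading in which $S_a$ has degree $(1,0)$ and $S_b$ has degree $(0,1)$. The coordinate ring $R$ of the K3 carpet $X(a,b)\subset\P^g$ is a bigraded quotient of this ring, with the following properties.

\begin{theorem}[See {\cite[\S~8]{BE} and \cite[\S~3]{ES}}]\label{thm:carpet}
The ring $R$ is Gorenstein of dimension $3$, and has the same graded Betti numbers as any canonical ribbon of genus $g$ and Clifford index $c$. Its part of degree two is given by
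\[ R_{2,0}=S_{2a},\qquad R_{0,2}=S_{2b},\qquad R_{1,1}=\frac{S_a\otimes S_b}{(x-y)^2\,S_{a-2}\otimes S_{b-2}}, \]
where $x$ and $y$ are the variables in the two factors. There is an exact sequence $0\to\omega_B\to R\to B\to0$, in which $B$ is the coordinate ring of the scroll $S(a,b)$ and $\omega_B$ is generated in bidegree $(1,1)$.
\end{theorem}

From now on, $u,v,d,e$ are non-negative integers with $u+d=a-1$ and $v+e=b-1$. Define
\begin{align*}
W(u,v,d,e)&=\dim\Tor_{u+v}(R,\k)_{(u+1,v+1)},\\
Z(u,v,d,e)&=\dim\Tor_{u+v+1}(R,\k)_{(u+1,v+1)}.
\end{align*}

\begin{lemma}\label{lem:duality}
We have $Z(u,v,d,e)=W(d,e,u,v)=W(u,v,d,e)-\chi(u,v,d,e)$, and
\[ \beta_p=(g-2-p)\left[\binom b{p-a}+\binom a{p-b}\right]+\sum_{u+v=p}W(u,v,d,e). \]
\end{lemma}
\begin{proof}
The ring $B$ is resolved by an Eagon--Northcott complex. For $p\geq1$, the group $\Tor_p(B,\k)$ thus lives in the bidegrees $(i,j)$ with $i+j=p+1$, where it has dimension $p\binom ai\binom bj$. The dual complex resolves $\omega_B$ and ends in bidegree $(a+1,b+1)$. Hence so does the resolution of $R$, and $\Tor_p(R,\k)_{(i,j)}$ is dual to $\Tor_{g-2-p}(R,\k)_{(a+1-i,b+1-j)}$. This gives the first equality. The second comes from the bigraded exact sequence
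\[ 0\to K_{p+1,1}(R)\to\Tor_{p+1}(B,\k)_{p+2}\to\Tor_p(\omega_B,\k)_{p+2}\to K_{p,2}(R)\to0. \]
The same sequence shows that $K_{g-2-p,1}(R)$ lives in bidegrees $(i,j)$ with $i\leq a$ and $j\leq b$, and that it agrees with $K_{g-2-p,1}(B)$ if $i=0$ or $j=0$. Adding up its pieces gives the formula for $\beta_p$.
\end{proof}

We identify $\P^n=\P(S_n)$ with the space of effective divisors of degree $n$ on $\P^1$, so that $H^0(\P^n,\O(t))=D^nS_t$. Let $\Xi\cong\P^1\times\P^{n-1}$ be the universal divisor. For a vector bundle $F$ on $\P^1$, let $F^{[n]}$ be the bundle on $\P^n$ obtained by pulling back to $\Xi$ and pushing forward. For $t\geq0$, we have
\[ H^i(F^{[n]}(t))=H^i(\P^1,F(t))\otimes D^{n-1}S_t. \]
Recall that $\det\O(l)^{[n]}=\O(l-n+1)$. More generally, $\wedge^k\O(l)^{[n]}$ is the push-forward of $\O(l-k+1,0)$ under $\P^k\times\P^{n-k}\to\P^n$. Indeed, it suffices to check in codimension one that the natural map between these bundles is an isomorphism, and this reduces to the evident case $n=2$. So for $t\geq0$ and $l\geq n$, the bundle $(\wedge^k\O(l)^{[n]})(t)$ has no higher cohomology, and
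\begin{equation}\label{eq:wedge}
h^0\bigl((\wedge^k\O(l)^{[n]})(t)\bigr)=\binom{l+t+1}k\binom{n-k+t}{t}.
\end{equation}

Fix $(u,v,d,e)$, and put
\[ m=d+1,\qquad n=v+1,\qquad V=S_m,\qquad E=\O(2d)^{[n]}. \]
We write points of $\P^m\times\P^n$ as pairs $(P,f)$ of binary forms. Let $J\cong\O(d)^{\oplus2}$ be the bundle of first jets of $\O_{\P^1}(m)$. The jet map $j\colon V\otimes\O\to J$ is surjective. The Wronskian of $P,Q\in V$ is $\Wr(P,Q)=jP\wedge jQ\in S_{2d}$. Since the characteristic is zero, it is non-zero when $P$ and $Q$ are independent.

On $\P^m\times\Xi$, the zero scheme of $jP$ is
\[ \Gamma=\{(z,P,f): z\text{ is a multiple root of $P$ and a root of $f$}\}\cong\P^1\times\P^{m-2}\times\P^{n-1}. \]
It is smooth of codimension $2$, or empty if $m=1$. The Koszul complex of $jP$ pushes forward to an exact sequence on $\P^m\times\P^n$,
\begin{equation}\label{eq:jets}
0\to\O^{[n]}(-1,0)\to J^{[n]}\to E(1,0)\to\mathcal H\to0.
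\end{equation}
Here $\mathcal H$ is the push-forward from $\Gamma$ of $\O_{\P^1}(2d)\otimes\O_{\P^m}(1)$. Let $E'$ be the kernel of $E(1,0)\to\mathcal H$, and let $T=(V\otimes\O)/\O(-1,0)$. The rule $Q\mapsto\Wr(P,Q)\bmod f$ defines a map
\[ \phi\colon T\to E'\subset E(1,0). \]

\begin{proposition}\label{prop:model}
Let $L=\O(-u-m-1,e+1)$, and place $[T\to E']$ in degrees $-1$ and $0$. Then
\[ W(u,v,d,e)=\dim\HH^m\bigl(\P^m\times\P^n,[T\to E']\otimes L\bigr). \]
\end{proposition}
\begin{proof}
We first compute $Z$ from the Koszul complex of $R$. An element of bidegree $(u+1,v+1)$ in $\wedge^{u+v+1}R_1\otimes R_1$ is a pair $(\gamma_1,\gamma_2)$ of polynomials in $x_0,\dots,x_u,y_0,\dots,y_v$, of degree at most $a$ in each $x_i$ and at most $b$ in each $y_i$. The polynomial $\gamma_1$ is alternating in $x_1,\dots,x_u$ and in $y_0,\dots,y_v$. The polynomial $\gamma_2$ is alternating in $x_0,\dots,x_u$ and in $y_1,\dots,y_v$. With a suitable choice of signs, the coboundaries are the pairs with $\gamma_1=\gamma_2$. By Theorem~\ref{thm:carpet}, the cocycle conditions are
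\[ \gamma_1|_{x_0=x_1}=0,\qquad\gamma_2|_{y_0=y_1}=0,\qquad (x_0-y_0)^2\mid\gamma_1-\gamma_2, \]
the first being vacuous if $u=0$ and the second if $v=0$.

The first two conditions say that $\gamma_1$ and $\gamma_2$ are divisible by the Vandermonde determinants of all the $x_i$ and of all the $y_i$. The quotients $F_1,F_2$ are symmetric where $\gamma_1,\gamma_2$ were alternating. They have degree at most $m$ in each $x_i$ and at most $e+1$ in each $y_i$. Thus $Z$ is the dimension of the middle cohomology of
\begin{equation}\label{eq:three}
D^{u+1}V\otimes D^nS_{e+1}\longrightarrow
\begin{matrix}V\otimes D^uV\otimes D^nS_{e+1}\\ \oplus\\ D^{u+1}V\otimes S_{e+1}\otimes D^vS_{e+1}\end{matrix}
\longrightarrow D^uV\otimes H^0(J^{[n]}(e+1)).
\end{equation}
The first map is $F\mapsto(F,F)$, and the second takes the first jet of $F_1-F_2$ in the variable $x_0$ at $x_0=y_0$.

Put $\xi=(d+1)/(u+1)$ and $\eta=(e+1)/(v+1)$. After division by $\binom au\binom bv$, the three terms have dimensions
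\[ (1+\xi)(1+\eta),\qquad(d+2)(1+\eta)+(e+2)(1+\xi),\qquad2(d+e+2). \]
Their alternating sum is $(d+e+1)-(u+v+1)\xi\eta$, so \eqref{eq:three} has Euler characteristic $\chi(u,v,d,e)$. Its first map is injective. Hence the cokernel of its second map has dimension $Z+\chi=W$.

By Serre duality, $H^m(\P^m,\O(-k-m-1))=D^kV$, and $\O(-1)\to V\otimes\O$ induces the inclusion $D^{k+1}V\subset V\otimes D^kV$. Consider the complex
\[ \O(-1,0)\longrightarrow(V\otimes\O)\oplus\O^{[n]}(-1,0)\longrightarrow J^{[n]} \]
with maps $1\mapsto(P,1)$ and $(Q,h)\mapsto jQ-h\,jP$. After twisting by $L$, its terms have cohomology only in degree $m$, and taking $H^m$ gives \eqref{eq:three}. By \eqref{eq:jets}, it is quasi-isomorphic to $[T\to E']$.
\end{proof}

Let $G$ be the Grassmannian of two-dimensional subspaces of $V$, and $\Lambda$ its tautological subbundle. Write $\Sch_{i,j}=\Sym^{i-j}\Lambda^\vee\otimes\O_G(j)$ for $i\geq j$. By Bott's theorem \cite[\S~4.1]{W}, $\Sch_{i,j}$ has cohomology in at most one degree, namely
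\begin{equation}\label{eq:bott}
0\ \text{ if }j\geq0,\qquad d\ \text{ if }i\geq-1\text{ and }j<-d,\qquad 2d\ \text{ if }i\leq-d-2,
\end{equation}
and it has none otherwise. In the middle case, $h^d=\frac{i-j+1}{d+1}\binom{i+d+1}d\binom{-j-1}d$.

The Wronskian gives a morphism $w\colon G\to\P^{2d}$ with $w^*\O(1)=\O_G(1)$. It is therefore finite, and it is flat because both varieties are smooth of dimension $2d$. Let
\[ Y=\{(\Lambda,f): f\text{ divides }\Wr(\Lambda)\}\subset G\times\P^n \]
be the zero scheme of the evident section of $\O_G(1)\boxtimes E$. It is empty if $n>2d$. Otherwise, put $n'=2d-n$ and write $\Wr(\Lambda)=fq$. This identifies
\begin{equation}\label{eq:Y}
Y=G\times_{\P^{2d}}(\P^n\times\P^{n'}).
\end{equation}
So $Y$ is finite and flat over both $G$ and $\P^n\times\P^{n'}$, and has the expected dimension $2d$. The line bundles $\O_f(1)$ and $\O_q(1)$ pulled back from $\P^n$ and $\P^{n'}$ satisfy $\O_f(1)\otimes\O_q(1)=\O_G(1)$.

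\section{Proof for ribbons of large genus}\label{sec:large}

The plan is to replace $E'$ by $E(1,0)$ in Proposition~\ref{prop:model}. This changes nothing when $e\geq2u$, and the new group can be computed on $Y$. We need one vanishing statement.

\begin{lemma}\label{lem:vanishing}
Suppose that $n\leq2d$ and $d<u\leq e$. Then
\[ H^i\bigl(Y,\Sch_{u,1}\otimes\O_f(-e-n-2)\bigr)=0\qquad\text{for }i<n. \]
\end{lemma}
\begin{proof}
Let $\mathcal S=w_*\Sym^{u-1}\Lambda^\vee$, a vector bundle on $\P^{2d}$, and put $r=u-d$. By Serre duality,
\[ H^i(\mathcal S^\vee(r-i))^*=H^{2d-i}(G,\Sch_{i-d-2,\,i-u-d-1}). \]
By \eqref{eq:bott}, this is zero for all $i>0$. Indeed, only $i=d$ and $i=2d$ need checking. In the first case the first index is $-2$, and in the second case the second index is negative. So $\mathcal S^\vee$ is $r$-regular. Dualizing its linear resolution gives an exact sequence of vector bundles
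\[ 0\to\mathcal S\to\O(r)^{\oplus k_0}\to\O(r+1)^{\oplus k_1}\to\cdots. \]
Pull this back to $\P^n\times\P^{n'}$ and twist by $\O(-e-n-1,1)$. By \eqref{eq:Y}, we obtain a right resolution of the push-forward of the bundle in the statement. For $j<n$, its $j$th term has degree $r+j-e-n-1<0$ on $\P^n$, and so has no cohomology in degree less than $n$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:bounds}
If $e\geq u$, then
\[ 0\leq W(u,v,d,e)-\Phi(u,v,d,e)\leq(2u-e)_+\binom{a-1}{d-1}\binom bv. \]
In particular, $W=\Phi$ if $e\geq2u$.
\end{proposition}
\begin{proof}
The sheaf $\mathcal H\otimes L$ is the push-forward of the line bundle of degree
\[ (e-2u-1,\,-u-m,\,e+1) \]
on $\Gamma=\P^1\times\P^{m-2}\times\P^{n-1}$. Its $H^m$ is zero, and its $H^{m-1}$ has dimension $(2u-e)_+\binom{a-1}{d-1}\binom bv$. By Proposition~\ref{prop:model}, it remains to prove that $\HH^m([T\to E(1,0)]\otimes L)$ has dimension $\Phi$.

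Put $M=(V\otimes D^uV)/D^{u+1}V$. The group in question is the cokernel of the composite $\psi$ of
\begin{align*}
M\otimes H^0(\O_{\P^n}(e+1))&\xrightarrow{\theta\otimes1}D^{u-1}V\otimes S_{2d}\otimes H^0(\O_{\P^n}(e+1))\\
&\xrightarrow{1\otimes\epsilon}D^{u-1}V\otimes H^0(E(e+1)).
\end{align*}
Here $\theta$ applies the Wronskian to the first two factors of $V\otimes D^uV\subset V\otimes V\otimes D^{u-1}V$, and $\epsilon$ is induced by the evaluation $S_{2d}\otimes\O\to E$. We have $\dim D^{u-1}V=\binom{a-1}{d+1}$ and
\[ \dim(D^{u-1}V\otimes S_{2d})-\dim M=\frac{d(u-d)}{u+1}\binom{a-1}{d+1}. \]
The map $\theta$ is injective for $u\geq d$ and surjective for $u\leq d$. This is elementary if $ud=0$. Otherwise it is \cite[Theorems~1.3 and~1.4]{AFPRW}, since $\coker\theta^*$ is the piece of degree $u-1$ of the Koszul module of $S_{2d}^*\subset\wedge^2V^*$, which has trivial resonance.

Suppose that $v\geq2d$. Then $S_{2d}\otimes\O\to E$ is injective. So $\epsilon$ is injective, with cokernel of dimension
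\[ (2d+e+2)\binom bv-(2d+1)\binom{b+1}{v+1}=(v-2d)\binom b{v+1}. \]
Adding the dimensions of the cokernels of $\theta\otimes1$ and $1\otimes\epsilon$ gives $\Phi$.

Suppose now that $v<2d$. Then $S_{2d}\otimes\O\to E$ is surjective with kernel $S_{n'}\otimes\O(-1)$, so $\epsilon$ is surjective. If $u\leq d$, then $\psi$ is surjective, as required.

Finally, let $v<2d$ and $u>d$. The Koszul complex of $Y\subset G\times\P^n$ resolves the bundle of Lemma~\ref{lem:vanishing} by the bundles
\[ \mathcal F_k=\Sch_{u-k,1-k}\boxtimes(\wedge^kE^\vee)(-e-n-2),\qquad0\leq k\leq n. \]
The second factor has cohomology only in degree $n$, dual to $H^0((\wedge^kE)(e+1))$. Thus $\mathcal F_0$ and $\mathcal F_1$ have cohomology only in degree $n$. We have $H^0(\Sch_{u,1})=M^*$, and by Pieri's rule there is only one equivariant map $\wedge^2V^*\otimes\Sym^{u-1}V^*\to M^*$ up to scalar. So the map $H^n(\mathcal F_1)\to H^n(\mathcal F_0)$ is a non-zero multiple of $\psi^*$.

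By \eqref{eq:bott}, $\mathcal F_k$ has no cohomology for $2\leq k\leq d+1$. For $d+2\leq k\leq n$ we have $u-k>-d$, so $\mathcal F_k$ has cohomology only in degree $n+d$. By \eqref{eq:wedge}, its dimension is
\[ h_k=\frac u{d+1}\binom{a-k}d\binom{k-2}d\binom{2d+e+2}k\binom{b+1-k}{e+1}. \]
In the hypercohomology spectral sequence, these groups have total degree $n+d-k\leq n-2$. Together with Lemma~\ref{lem:vanishing}, this shows that the only cohomology on $Y$ is $H^n=\coker\psi^*$. Comparing Euler characteristics, we get
\[ \dim\ker\psi^*=\sum_{k=d+2}^n(-1)^{k-d}h_k=\Phi.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
The hypothesis $g\geq3c-1$ says that $e+v\geq2u+2d-1$. Hence $e\geq2u$ or $v\geq2d$. If $e\geq2u$, then $W(u,v,d,e)=\Phi(u,v,d,e)$ by Proposition~\ref{prop:bounds}. If not, the same proposition gives $W(d,e,u,v)=\Phi(d,e,u,v)$. We conclude by Lemma~\ref{lem:duality}.
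\end{proof}

\section{Proof for the first non-linear Betti number}\label{sec:first}

In this section $b\geq a+2$ and $u+v=a$. The possible values of the parameters are then
\[ 1\leq m\leq a,\qquad n=m+1,\qquad u=a-m,\qquad e=b-1-m. \]
Now $\phi$ is a map between bundles of ranks $m$ and $m+1$, and $W$ will be a cohomology group of an ideal sheaf. The subscheme it defines has two components, and we will show that one of them can be discarded.

For $N\geq1$, let $\Sigma_N\subset\P^m\times\P^N$ be the reduced locus of pairs $(P,f)$ such that some multiple root of $P$ is a root of $f$. Let $I_N$ be its ideal sheaf. Let $U\subset\P^m$ be the open set of forms with at least $m-1$ distinct roots. Its complement has codimension at least $2$. Over $U$, the map $\Gamma\to\Sigma_n$ is an isomorphism, so $\mathcal H$ is a line bundle on $\Sigma_n$ there.

Let $\widetilde Y=\{(P,\Lambda,f):P\in\Lambda,\ (\Lambda,f)\in Y\}$, with its projections
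\[ \rho\colon\widetilde Y\to Y,\qquad\pi\colon\widetilde Y\to\P^m\times\P^n,\qquad\tau\colon\widetilde Y\to\P^m. \]
It is empty if $m\leq2$. If $m\geq3$, then $n'=m-3$, the map $\rho$ is a $\P^1$-bundle, and $\tau$ is flat with fibers of dimension $m-1$. Twists $(s,t)$ on $\widetilde Y$ are pulled back by $\pi$.

\begin{lemma}\label{lem:L}
Let $m\geq3$. Then $Y$ is integral, and it carries a maximal Cohen--Macaulay sheaf $\mathcal L$ with the following properties.
\begin{enumerate}
\item The sheaf $\mathcal N=(\rho^*\mathcal L)(-n,0)$ is isomorphic to $I_n\cdot\O_{\widetilde Y}$ away from a closed subset of codimension at least $2$.
\item Let $i\geq j\geq-2$. Then $H^k(Y,\mathcal L\otimes\Sch_{i,j}\otimes\O_q(t))=0$ for $k>n'$. If $t\geq-n'$, this holds for all $k>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Theta\subset\P^1\times G$ be the divisor of the Wronskian, that is, of the determinant of $j\colon\Lambda\to J$. Let $G^\circ\subset G$ be the open set where the Wronskian has at least $2d-1$ distinct roots. Its complement has codimension $2$ because $w$ is finite. A superscript $\circ$ denotes restriction over $G^\circ$. If $\Lambda\to J$ vanishes at a point, then the Wronskian vanishes there to order at least $4$. Hence $\Lambda\to J$ has rank exactly $1$ along $\Theta^\circ$. Since $V$ generates $J$, it follows that $\Theta^\circ$ is smooth.

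The map $Y^\circ\to G$ is \'etale, except where $f$ and $q$ share a root. There $Y^\circ$ is \'etale locally isomorphic to $\Theta^\circ$. So $Y^\circ$ is smooth, and the Cohen--Macaulay scheme $Y$ is normal. It is connected by \eqref{eq:Y} and the Fulton--Hansen theorem \cite{FH}, and is thus integral.

Transposing $j$ and using $\Lambda^\vee\otimes\det\Lambda=\Lambda$, define $\mathcal E$ on $\P^1\times G$ by
\begin{equation}\label{eq:E}
0\to\O(-d)^{\oplus2}\boxtimes\det\Lambda\to\O\boxtimes\Lambda\to\mathcal E\to0.
\end{equation}
The first map stays injective on each fiber over $G$. So $\mathcal E$ is flat over $G$, with fibers of length $2d$. On $\Theta^\circ$ it is a line bundle, namely the image of $\Lambda\to J$. The push-forward of $\mathcal E(d-1)$ to $G$ is $\Lambda\otimes S_{d-1}$, and that of $\O_\Theta(d-1)$ is an extension of $\O_G(-1)^{\oplus d}$ by $\O_G^{\oplus d}$. These have the same determinant, so the norm of $\mathcal E$ under $\Theta^\circ\to G^\circ$ is trivial. Over $Y^\circ$, the divisor $\Theta$ is the sum of the divisors of $f$ and $q$. The norms along these two divisors therefore satisfy
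\begin{equation}\label{eq:norm}
\Nm_f\mathcal E\otimes\Nm_q\mathcal E\cong\O_{Y^\circ}.
\end{equation}

On $(\P^1)^{n'}\times G$, form the tensor product of the $n'$ pull-backs of $\mathcal E(n'-1)$. Push it forward to $\P^{n'}\times G$, and let $\mathcal L$ be the summand on which the symmetric group acts by the sign. It is finite over $G$, and is locally free of rank $\binom{2d}{n'}$ as an $\O_G$-module. In particular, it is Cohen--Macaulay of dimension $2d$.

View $Y$ inside $\P^{n'}\times G$ by means of $q$. On the preimage of $Y^\circ$ in $(\P^1)^{n'}\times G$, the product of the copies of $\mathcal E$ is the pull-back of $\Nm_q\mathcal E$. The alternating sections of $\O(n'-1,\dots,n'-1)$ are the symmetric multiples of the Vandermonde determinant. Restriction thus gives a surjection $\mathcal L^\circ\to\Nm_q\mathcal E$. Both sides are locally free of rank $\binom{2d}{n'}$ over $G^\circ$, so this is an isomorphism. By flatness over $G$, the ideal of $Y$ annihilates all of $\mathcal L$.

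We now prove (1). On the divisor of $f$ over $\widetilde Y^\circ$, the jet $jP$ is a section of the line subbundle $\mathcal E(1,0)\subset J(1,0)$. The Fitting ideal of $\pi^*\mathcal H$ is generated by the norm of this section. It is non-zero because $\tau$ is surjective, so it is isomorphic to $(\Nm_f\mathcal E)^{-1}(-n,0)$. By \eqref{eq:norm}, this is $\mathcal N$. Over $U$, the Fitting ideal of $\mathcal H$ is $I_n$. So (1) holds on $\widetilde Y^\circ\cap\tau^{-1}(U)$.

For (2), the cohomology in question is a summand of a cohomology group on $(\P^1)^{n'}\times G$. Compute the latter with the tensor product of the resolutions \eqref{eq:E}, which is a resolution by flatness. Its $r$th term is a sum of bundles
\[ A\boxtimes\bigl(\Lambda^{\otimes(n'-r)}\otimes(\det\Lambda)^r\otimes\Sch_{i,j}\bigr), \]
where the line bundle $A$ has degree $n'-1+t$ on $n'-r$ of the factors and degree $n'-1+t-d$ on the others. The bundle on $G$ is a sum of bundles $\Sch_{i',j'}$ with $j'\geq j-n'\geq-d$. By \eqref{eq:bott}, it has no higher cohomology. The bundle $A$ has cohomology only in degrees at most $n'$, and only in degrees at most $r$ if $t\geq-n'$. Both assertions follow.
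\end{proof}

\begin{proposition}\label{prop:ideal}
We have $W(u,v,d,e)=h^m\bigl(\P^m\times\P^n,I_n(-u-1,b-2)\bigr)$.
\end{proposition}
\begin{proof}
The map $\phi\colon T\to E(1,0)$ drops rank along $\Sigma'=\pi(\widetilde Y)$, which has codimension at least $2$. We have $\det(E(1,0))\otimes\det T^{-1}=\O(m,m-2)$. By the Hilbert--Burch theorem, $\phi$ is injective with cokernel $I'(m,m-2)$, where $I'$ is its ideal of maximal minors. Moreover, $\O/I'$ is zero or Cohen--Macaulay of codimension $2$. Hence $E'/T=I''(m,m-2)$ for an ideal $I''\subset I'$ such that $I'/I''$ is a twist of $\mathcal H$. Proposition~\ref{prop:model} gives
\[ W=h^m(I''(-u-1,b-2)). \]
If $m\leq2$, then $I'=\O$ and $U=\P^m$, so $I''=I_n$ and we are done. Assume that $m\geq3$.

\emph{Step 1: $I''=I_n\cap I'$.} The scheme $\widetilde Y$ is the zero scheme in $\P(T)$ of the map $\Lambda/P\to E(1,0)$, and has the expected codimension. Its Koszul complex pushes forward to the Hilbert--Burch complex, so $\pi_*\O_{\widetilde Y}=\O/I'$. By Lemma~\ref{lem:L}, $I'$ is then the ideal of the integral scheme $\Sigma'$. This variety dominates $\P^m$, so it differs from $\Sigma_n$. Now $\O/I''$ is an extension of two Cohen--Macaulay sheaves of codimension $2$, and has length one at the generic points of $\Sigma_n$ and $\Sigma'$. It is therefore reduced.

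\emph{Step 2: $I_n/I''\cong\pi_*\mathcal N$.} Put $\mathcal G=I_n/I''=I_n\cdot\O_{\Sigma'}$. Both $\mathcal N$ and $\O_{\widetilde Y}$ are maximal Cohen--Macaulay. So Lemma~\ref{lem:L}(1) identifies $\mathcal N$ with an ideal that contains $I_n\cdot\O_{\widetilde Y}$ and agrees with it in codimension one. We get $\mathcal G\subset\pi_*\mathcal N\subset\O_{\Sigma'}$.

The fibers of $\pi$ are projective spaces, and $\dim\widetilde Y=\dim\Sigma'$. So $\pi$ is an isomorphism away from a subset of $\Sigma'$ of codimension at least $2$, and $\pi_*\mathcal N/\mathcal G$ is supported in codimension at least $2$. At points of such codimension, the sequence
\[ 0\to\mathcal G\to\O/I''\to\O/I_n\to0 \]
shows that $\mathcal G$ has depth at least $2$. As $\pi_*\mathcal N$ is torsion free, it follows that $\mathcal G=\pi_*\mathcal N$.

\emph{Step 3: $R^k\pi_*\mathcal N=0$ for $k>0$.} For $s\geq n$, we have
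\[ R\rho_*\mathcal N(s,t)=\mathcal L\otimes\Sch_{s-n+t,\,t}\otimes\O_q(-t). \]
By Lemma~\ref{lem:L}(2), this has no higher cohomology if $-2\leq t\leq m-3$. Taking $s$ large, we see that $R^k\tau_*\mathcal N(0,t)=0$ for these $t$ and all $k>0$. The same holds for all $t$ if $k\geq m$, by the dimension of the fibers. Hence $R^k\tau_*\mathcal N(0,m-2-k)=0$ for every $k>0$. Mumford's regularity argument, applied to the Koszul complex of the sections of $\O(0,1)$, now gives $R^k\tau_*\mathcal N(0,t)=0$ for $k>0$ and all large $t$. Since $\O(0,1)$ is ample on $\P^m\times\P^n$ relative to $\P^m$, the claim follows.

\emph{Step 4.} Since $u+1+n=a+2$, the only non-zero direct image of $\mathcal N(-u-1,b-2)$ under $\rho$ is
\[ R^1\rho_*\mathcal N(-u-1,b-2)=\mathcal L\otimes\Sch_{b-3,\,b-a-3}\otimes\O_q(2-b). \]
We have $b-a-3\geq-2$, so by Lemma~\ref{lem:L}(2) this has no cohomology in degree greater than $m-3$. By Steps 2 and 3, $H^k(\mathcal G(-u-1,b-2))=0$ for $k\geq m-1$. Thus $I''\subset I_n$ induces an isomorphism on $H^m$ after twisting by $(-u-1,b-2)$.
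\end{proof}

It remains to compute the cohomology of $I_n$. We adapt the Gordon filtration of symmetric polynomials; see \cite{FS} and \cite[\S~4]{FJMMT}. For a partition $\lambda$ of $m$, put $\ell=\ell(\lambda)$ and $\mu_k=\mu_k(\lambda)$, and consider the finite map
\[ \nu_\lambda\colon\prod_{\mu_k>0}\P^{\mu_k}\times\P^N\to\P^m\times\P^N,\qquad((P_k),f)\mapsto\Bigl(\prod P_k^k,\,f\Bigr). \]

\begin{lemma}\label{lem:filtration}
The sheaf $I_N$ has an increasing filtration indexed by the partitions of $m$ in lexicographic order, with quotients $\nu_{\lambda*}\mathcal M_\lambda$. Here $\mathcal M_\lambda$ is the line bundle of degree $\ell-m$ on $\P^N$ and of degree
\[ 2k-2\sum_i\min(k,\lambda_i)-(k-1)N \]
on $\P^{\mu_k}$.
\end{lemma}
\begin{proof}
Let $\mathcal I_\lambda\subset I_N$ consist of the sections killed by $\nu_\kappa^*$ for all $\kappa>\lambda$. We may work on the chart where $P$ and $f$ are monic, because its translates under $\mathrm{SL}_2$ cover $\P^m\times\P^N$. A function $F$ on the chart is a polynomial, symmetric in the roots $x_1,\dots,x_m$ of $P$ and in the roots of $f$. To form $\nu_\lambda^*F$, we divide the $x$'s into clusters of sizes $\lambda_1,\dots,\lambda_\ell$ and set those in the $i$th cluster equal to $z_i$. It suffices to show that the image of $\mathcal I_\lambda$ under $\nu_\lambda^*$ is the ideal generated by
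\[ \Delta_\lambda=\prod_{i<i'}(z_i-z_{i'})^{2\lambda_{i'}}\prod_if(z_i)^{\lambda_i-1}, \]
since the ideal sheaf of this divisor is $\mathcal M_\lambda$.

Let $F\in\mathcal I_\lambda$ and $i<i'$. Specialize all clusters except the $i'$th, and let $x$ be one of its variables. Setting $x=z_i$ produces a partition greater than $\lambda$. So $F$ vanishes when $x$ and the variables of the $i$th cluster are all equal. By symmetry, its partial derivatives in these $\lambda_i+1$ variables are equal there. Their sum is zero, so they all vanish. Thus $(x-z_i)^2$ divides the specialization, for each of the $\lambda_{i'}$ choices of $x$. Next, let $y$ be a root of $f$, and expand $F$ in the differences $x-y$, with $x$ in the $i$th cluster. As $F\in I_N$, every monomial involves at least $\lambda_i-1$ of these differences. Hence $\Delta_\lambda$ divides $\nu_\lambda^*F$.

Conversely, let $h$ be a polynomial in the coefficients of $f$ and of the $P_k$. Put $C_k=\prod_{k'\geq k}P_{k'}$. By division of monic polynomials, $h$ is also a polynomial $\tilde h$ in the coefficients of $f$ and of the $C_k$. Label the $x$'s as $x_{ik}$, by the boxes of the diagram of $\lambda$, and substitute $\prod_i(x-x_{ik})$ for $C_k$ in $\tilde h$. Let $F$ be the symmetrization of
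\[ \tilde h\cdot\prod_k\prod_{i<i'}(x_{ik}-x_{i'k})^2\cdot\prod_{k>1}\prod_if(x_{ik}). \]
Two boxes either share a column, or are not both in the first column. Hence $F\in I_N$. A term of $F$ survives under $\nu_\kappa^*$ only if no cluster meets a column twice. This forces $\kappa_1+\dots+\kappa_r\leq\lambda_1+\dots+\lambda_r$ for all $r$, so $F\in\mathcal I_\lambda$. For $\kappa=\lambda$, it forces the $i$th cluster to occupy the columns $1,\dots,\lambda_i$. Therefore $\nu_\lambda^*F$ is a positive integer multiple of $h\Delta_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Put $N=b-2$. Let $\mathcal V$ and $\mathcal V'$ be the push-forwards to $\P^m$ of $I_n(0,N)$ and $I_N(0,n)$. Since $N\geq m$, Lemma~\ref{lem:filtration} shows that $I_n(0,N)$ has no higher direct images. Proposition~\ref{prop:ideal} and Serre duality give
\[ W=h^m(\mathcal V(-u-1))=h^0(\mathcal V^\vee(u-m)). \]

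We claim that $\mathcal V^\vee\cong\mathcal V'(2m-2)$. The two sheaves lie in dual trivial bundles,
\[ \mathcal V\subset\Sym^N(S_n^*)\otimes\O,\qquad\mathcal V'\subset D^NS_n\otimes\O. \]
They agree with these bundles away from the discriminant, which has degree $2m-2$ and is smooth in $U$. Let $P\in U$ have a double root $z$, and let $H_z\subset S_n$ be the hyperplane of forms vanishing at $z$. Over $U$, the sections of $\mathcal V$ are those whose value at each such $P$ vanishes on $H_z$. The sections of $\mathcal V'$ are those whose value lies in $D^NH_z$. These two subspaces are annihilators of each other, which proves the claim over $U$. Now $\mathcal V'$ is the kernel of a map from a trivial bundle to the push-forward of a vector bundle on $\P^1\times\P^{m-2}$. That push-forward is pure of codimension one, so $\mathcal V'$ is reflexive. The claim thus holds on $\P^m$, and we obtain
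\[ W=h^0\bigl(\P^m\times\P^N,I_N(a-2,m+1)\bigr). \]

Apply Lemma~\ref{lem:filtration} once more. Since $\delta=b-a-2$, the line bundle $\mathcal M_\lambda\otimes\nu_\lambda^*\O(a-2,m+1)$ has degree $\ell+1$ on $\P^N$ and degree $t_k(\lambda)$ on $\P^{\mu_k}$. The smallest of the latter degrees is
\[ t_{\lambda_1}(\lambda)=c-(\lambda_1-1)\delta-2m. \]
The partitions for which it is non-negative form an initial segment in the lexicographic order, and their line bundles have no higher cohomology. The other line bundles have no sections. Hence $W$ is the sum, over that initial segment, of
\[ \binom{N+\ell+1}{\ell+1}\prod_{\mu_k>0}\binom{t_k(\lambda)+\mu_k}{\mu_k}. \]
By Lemma~\ref{lem:duality}, $\beta_c$ is the sum of these numbers over $1\leq m\leq a$, plus $g-c-2$. The last summand is the term of the empty partition.
\end{proof}

\end{document}
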